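\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\noindent\emph{Proof of Claim.}}{\hfill$\triangleleft$\medskip}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\wei}{\mathfrak{w}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\claw}{S_{t,t,t}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Fixed-parameter algorithms for Maximum Independent Set\\ in graphs with no long induced claws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
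\maketitle

\begin{abstract}
Let $\claw$ be the claw with each edge replaced by a path of length $t$. Abrishami, Chudnovsky, Dibek, and Rz\k{a}\.zewski [SODA 2022] solved \textsc{Max Weight Independent Set} in $n$-vertex graphs of maximum degree $\Delta$ with no induced $\claw$ in time $n^{f(t,\Delta)}$. They asked whether $\Delta$ can be removed from the exponent of $n$.

We remove both $\Delta$ and $t$, at a price that is only quasipolynomial in $\Delta$: our algorithm runs in time $\Delta^{\Oh(t^6\log^2\Delta)}\cdot n^{\Oh(1)}$, with absolute implied constants. We also obtain the running time $2^{\Oh(t\Delta)}\cdot n^{\Oh(1)}$, and $2^{\Oh(t^7d)}\cdot n^{\Oh(1)}$ for $d$-degenerate graphs of arbitrary maximum degree. In particular, in bounded-degree graphs it suffices to exclude claws of \emph{logarithmic} length to get a polynomial-time algorithm. This threshold is optimal under the Exponential-Time Hypothesis.
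\end{abstract}

\section{Introduction}

An \emph{independent set} in a graph is a set of pairwise non-adjacent vertices. In \textsc{Max Weight Independent Set} (MWIS) the input is a graph $G$ with weights $\wei\colon V(G)\to\mathbb{N}$, and the task is to find an independent set of largest total weight. The case of unit weights is called MIS.

A graph is \emph{$F$-free} if none of its induced subgraphs is isomorphic to $F$. Alekseev~\cite{Alekseev} showed that MIS is \textsf{NP}-hard in $F$-free graphs unless each component of $F$ is a path or a subdivided claw. Every such component is an induced subgraph of some \emph{long claw} $\claw$, the tree formed by three paths of length $t$ with a common end. Polynomial-time algorithms have been found for several small excluded graphs, including the claw~\cite{Minty,Sbihi}, the fork~\cite{LM}, and the paths on five and six vertices~\cite{LVV,GKPP}. For every fixed $t$, quasipolynomial-time algorithms were given first when the $t$-vertex path is excluded~\cite{GL,PPR}, and then when $\claw$ is excluded~\cite{GLMPPR}.

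More can be said about sparse graphs. Abrishami, Chudnovsky, Dibek, and Rz\k{a}\.zewski~\cite{ACDR} solved MWIS in $n$-vertex $\claw$-free graphs of maximum degree $\Delta$ in time $n^{f(t,\Delta)}$. The degree bound was later relaxed to excluding a biclique $K_{s,s}$ as a subgraph, by the same authors with Pilipczuk~\cite{ACDPR}, and as an induced subgraph, by Chudnovsky and Rz\k{a}\.zewski~\cite{CR}. These papers treat $t$ and the sparsity parameter as constants and allow the exponent of $n$ to depend on them. It was asked in~\cite{ACDR} whether MWIS is fixed-parameter tractable in $\Delta$, that is, solvable in time $f(t,\Delta)\cdot n^{g(t)}$.

Our main result answers this in a strong form: $g$ can be taken constant, and $f$ quasipolynomial in $\Delta$. Throughout the paper, the constants hidden in $\Oh(\cdot)$ are absolute, the integers $t,\Delta\geq 2$ and $d\geq1$ are part of the input, and arithmetic on weights has unit cost.

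\begin{theorem}\label{thm:main}
MWIS in $n$-vertex $\claw$-free graphs of maximum degree at most $\Delta$ can be solved in time
$\Delta^{\Oh(t^6\log^2\Delta)}\cdot n^{\Oh(1)}$.
\end{theorem}

This bound contains the main theorem of~\cite{ACDR} and, for $\Delta=n$, the quasipolynomial solvability proved in~\cite{GLMPPR}. It is a polynomial of absolute degree whenever $t^2\log\Delta\leq(\log n)^{1/3}$. It also extends to every forbidden graph not covered by Alekseev's hardness result.

\begin{corollary}\label{cor:forest}
Let $F$ be a graph with at most $t$ vertices, each of whose components is a path or a subdivided claw. MWIS in $n$-vertex $F$-free graphs of maximum degree at most $\Delta$ can be solved in time $\Delta^{\Oh(t^6\log^2\Delta)}\cdot n^{\Oh(1)}$.
\end{corollary}

Our second theorem gives the optimal dependence on $t$ for fixed $\Delta$. It also keeps the exponent of $n$ absolute when only the degeneracy is bounded.

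\begin{theorem}\label{thm:sparse}
MWIS in an $n$-vertex $\claw$-free graph $G$ can be solved
\begin{enumerate}[(i)]
\itemsep0em
\item in time $2^{\Oh(t\Delta)}\cdot n^{\Oh(1)}$, if $G$ has maximum degree at most $\Delta$;
\item in time $2^{\Oh(t^7d)}\cdot n^{\Oh(1)}$, if $G$ is $d$-degenerate.
\end{enumerate}
\end{theorem}

By a theorem of K\"uhn and Osthus~\cite{KO}, the degeneracy of an $\claw$-free graph with no $K_{s,s}$ subgraph is bounded in terms of $s$ and $t$. So (ii) gives the running time $f(s,t)\cdot n^{\Oh(1)}$ for these graphs. Standard reductions show how much room is left.

\begin{proposition}\label{prop:lower}
Assume the Exponential-Time Hypothesis (ETH), and let $f$ be computable.
\begin{enumerate}[(a)]
\itemsep0em
\item If $t=t(n)$ satisfies $t(n)/\log n\to\infty$, then MIS has no polynomial-time algorithm in $n$-vertex subcubic $\claw$-free graphs.
\item MIS in $\claw$-free graphs cannot be solved in time $f(t)\cdot\Delta^{o(t)}\cdot n^{\Oh(1)}$.
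\item MIS in graphs with no induced $\claw$ and no induced $K_{2,2}$ cannot be solved in time $f(t)\cdot n^{\Oh(1)}$.
\end{enumerate}
\end{proposition}

By Theorem~\ref{thm:sparse}(i), the theorem of~\cite{ACDR} remains true for $t=\Oh(\log n)$, and (a) shows that this range is best possible. Part (c) shows that an absolute exponent is impossible in the setting of~\cite{CR}, and hence in general $\claw$-free graphs. Part (b) leaves open the running time $\Delta^{\Oh(t)}\cdot n^{\Oh(1)}$, which we do not reach.

\subsection{Outline of the proof}

Like the earlier algorithms, ours use extended strip decompositions, which reduce MWIS to subproblems on \emph{particles} and a matching computation. Plain recursion on such decompositions has depth about $\log n$, so the cost of each level ends up in the exponent of $n$. Remembering the trace of the solution on a separator avoids this, but costs $2^{\Omega(\Delta)}$. Steps 1--4 prove Theorem~\ref{thm:main} by avoiding both costs.

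\paragraph{Step 1. Finding a balanced decomposition.}
After the closed neighborhoods of $\Oh(t)$ vertices are removed, the graph has an extended strip decomposition in which each particle carries at most half of any prescribed mass. This is a theorem of Bourneuf, Masa\v{r}\'ikov\'a, Nadara, and Pilipczuk~\cite{BMNP}. Section~\ref{sec:esd} gives the version we need.

\paragraph{Step 2. Cutting out a neighborhood.}
For each vertex $x$ we list sets of radius less than $t$ around $x$, called \emph{cells}, so that every independent set avoids the boundary of one of them. Their number is quasipolynomial in $\Delta$ and independent of $n$. Guessing a cell splits off a small subproblem and removes $N[x]$ from the rest. Cells are studied in Section~\ref{sec:cells}.

\paragraph{Step 3. Solving the problem inside a cell.}
A cell has $\Delta^{\Oh(t)}$ vertices, so there we can afford time quasipolynomial in the number of vertices. After some preliminary branching we find smaller cells, each with at most half of the vertices, and recurse.

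\paragraph{Step 4. Reusing subproblems.}
In the whole graph we fix one hierarchy of decompositions in advance. The mass used in Step~1 is placed where earlier guesses may have had an effect, and it grows geometrically with the age of the guess. Every guess then becomes irrelevant after $\Oh(t\log\Delta)$ levels, so few distinct subproblems arise. Steps~3 and~4 are completed in Section~\ref{sec:degree}.

\paragraph{Step 5. Degenerate graphs.}
For Theorem~\ref{thm:sparse} we replace the neighborhoods in Step~1 by $\Oh(t^7d)$ vertices. We then arrange a recursion in which each vertex is passed to at most four subproblems. This is done in Sections~\ref{sec:fewvertices} and~\ref{sec:degenerate}.

\section{Background and definitions}

We identify vertex sets with the subgraphs they induce. For $S\subseteq V(G)$, let $N^r[S]$ be the set of vertices at distance at most $r$ from $S$, let $N[S]=N^1[S]$, and let $N(S)=N[S]\setminus S$. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. They are \emph{complete} to each other if they are disjoint and all edges between them are present. A graph is \emph{$d$-degenerate} if each non-empty subgraph has a vertex of degree at most $d$. In such a graph any $k$ vertices span at most $dk$ edges, and the edges can be oriented with all out-degrees at most $d$.

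We write $\alpha(S)$ for the maximum weight of an independent subset of $S$. It suffices to compute these values, since an optimal set can be recovered by $n$ further calls on induced subgraphs. To distinguish them from the input weights, we call auxiliary functions $\mu\colon V(G)\to\mathbb{Q}_{\geq0}$ \emph{masses}. A set $S$ is \emph{heavy} if $\mu(S)>\mu(V(G))/2$.

A \emph{leg at $x$} is a set $V(P)\setminus\{x\}$, where $P$ is an induced path on $t+1$ vertices with an end at $x$. Thus a graph is $\claw$-free if and only if no vertex has three pairwise anticomplete legs. Throughout, we set
\[ m=3t+6. \]

\subsection{Extended strip decompositions}

An \emph{extended strip decomposition} $(H,\eta)$ of $G$ consists of a simple graph $H$ and a partition of $V(G)$ into possibly empty sets $\eta(x)$, $\eta(xy)$, $\eta(xyz)$, indexed by the vertices, edges, and triangles of $H$. Each edge $xy$ also has two \emph{interfaces} $\eta(xy,x),\eta(xy,y)\subseteq\eta(xy)$. We require that $\eta(xy,x)$ be complete to $\eta(xz,x)$ for all distinct edges $xy,xz$. Every other edge of $G$ between two parts must join $\eta(x)$ to some $\eta(xy,x)$, or $\eta(xyz)$ to $\eta(xy,x)\cap\eta(xy,y)$ for an edge $xy$ of the triangle.

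The \emph{atoms} are the sets $\eta(x)$, $\eta(xyz)$, and $\eta(xy)\setminus(\eta(xy,x)\cup\eta(xy,y))$. They are pairwise anticomplete. The \emph{particles} are the atoms together with the following three \emph{particles of the edge} $xy$, for each $xy\in E(H)$:
\begin{gather*}
A_{xy}^x=\eta(x)\cup\bigl(\eta(xy)\setminus\eta(xy,y)\bigr),\qquad
A_{xy}^y=\eta(y)\cup\bigl(\eta(xy)\setminus\eta(xy,x)\bigr),\\
A_{xy}^{xy}=\eta(x)\cup\eta(y)\cup\eta(xy)\cup\bigcup_{z:\ xyz\text{ is a triangle}}\eta(xyz).
\end{gather*}
Each of these three is a union of whole atoms and a subset of the two interfaces of $xy$. Intersecting all sets with $S$ gives a decomposition of $G[S]$, called the \emph{restriction}. In the \emph{trivial} decomposition, $H$ is edgeless and the atoms are the components of $G$.

A decomposition is \emph{rigid} if all interfaces are non-empty and $\eta(x)\neq\emptyset$ for each isolated $x\in V(H)$. Then $|V(H)|\leq2|V(G)|$. A vertex $v$ is \emph{peripheral} if $\eta(xy,x)=\{v\}$ for some $x$ of degree one in $H$. We use three known results. The first two are quoted in the form given in~\cite{MMNOPRS}.

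\begin{theorem}[Chudnovsky, Seymour~\cite{CS}]\label{thm:tree}
Given an $n$-vertex graph $G$ and a set $Z$ of three vertices, in time $\Oh(n^5)$ one can find either an induced tree containing $Z$, or a rigid extended strip decomposition $(H,\eta)$ of $G$ in which $H$ has exactly three vertices of degree one and every vertex of $Z$ is peripheral.
\end{theorem}

\begin{lemma}[Chudnovsky, Pilipczuk, Pilipczuk, Thomass\'e~\cite{CPPT}]\label{lem:three}
Let $A$ be a particle of an extended strip decomposition of $G$. There are no three pairwise anticomplete induced paths in $G$, each of which has a peripheral end and meets $N[A]$.
\end{lemma}

\begin{lemma}[Chudnovsky, Pilipczuk, Pilipczuk, Thomass\'e~\cite{CPPT}]\label{lem:matching}
Given an extended strip decomposition $(H,\eta)$ of a weighted graph $G$ and the value $\alpha(A)$ for every particle $A$, one can compute $\alpha(G)$ in time polynomial in $|V(G)|+|V(H)|$.
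\end{lemma}

\section{Balanced extended strip decompositions}\label{sec:esd}

\subsection{Removing few neighborhoods}

The next lemma is essentially the main theorem of~\cite{BMNP}, and its argument is theirs. We include the proof because we need properties (ii) and (iii), and a running time independent of $t$.

\begin{lemma}\label{lem:esd}
Let $G$ be an $\claw$-free graph with $n\geq1$ vertices, maximum degree at most $\Delta$, and a mass $\mu$. In time $n^{\Oh(1)}$ we can find a set $X$ with $1\leq|X|\leq m$ and an extended strip decomposition $(H,\eta)$ of $G-N[X]$ such that
\begin{enumerate}[(i)]
\itemsep0em
\item no particle is heavy;
\item each interface is contained in $N[g]$ for some $g\in V(G)$, which we fix and call its \emph{guard};
\item $H$ has at most $2n$ vertices and maximum degree at most $\Delta+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If no component of $G$ is heavy, take any single vertex as $X$ and use the trivial decomposition. Otherwise we build a Gy\'arf\'as path~\cite{Gyarfas}. Pick $q_1$ in the heavy component $B_0$. While $G-N[\{q_1,\dots,q_i\}]$ has a heavy component $B_i$, choose $q_{i+1}\in B_{i-1}\cap N(q_i)$ with a neighbor in $B_i$. It exists because $B_{i-1}$ is connected, contains $B_i$, and meets $N[q_i]$. We obtain an induced path $Q=q_1\ldots q_k$ such that $G-N[Q]$ has no heavy component. If $k\leq m$, take $X=V(Q)$ and the trivial decomposition.

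Suppose that $k>m$. Let $Q_1=q_1\ldots q_{k-t-2}$ and $Q_2=q_{k-t}\ldots q_k$. Let $X_0$ consist of the first $t$ and last $t$ vertices of $Q_1$ and the first $t$ vertices of $Q_2$. Put
\[ G'=G-\bigl(N(X_0)\setminus(Q_1\cup Q_2)\bigr),\qquad Z=\{q_1,q_{k-t-2},q_{k-t}\}. \]
In $G'$ the vertices of $Z$ have degree one and the other vertices of $X_0$ have degree two. A minimal induced tree of $G'$ containing $Z$ would therefore contain $\claw$. So Theorem~\ref{thm:tree} returns a rigid decomposition $(H,\eta)$ of $G'$.

An interface at a degree-one vertex of $H$ is a singleton, and any other interface is complete to a non-empty interface. This gives (ii). Choosing one vertex from each interface at a vertex of $H$ gives a clique, which together with rigidity gives (iii). If no particle is heavy, return $X=X_0$ and the restriction to $G-N[X]$.

Otherwise let $A$ be a heavy particle. By enlarging it, we may assume that $A=A_{xy}^{xy}$ for an edge $xy$, or that $A=\eta(x)$ for an isolated vertex $x$. In the first case let $X_1$ consist of one vertex from each interface of $xy$, and in the second case let $X_1=\emptyset$. Then $N_{G'}(A)\subseteq N[X_1]$.

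The heavy sets $A$ and $B_{k-1}$ intersect. The set $Q_2\cup B_{k-1}$ is connected, lies in $G'$, and is anticomplete to $Q_1$. So it contains an induced path from $q_{k-t}$ to $A$. If two distinct non-adjacent vertices of $Q_1$ were in $N[A]$, then this path, a prefix of $Q_1$, and a suffix of $Q_1$ would contradict Lemma~\ref{lem:three}. Hence $X_2=Q_1\cap N[A]$ has at most two vertices.

Let $X=X_0\cup X_1\cup X_2\cup\{q_{k-t-1},q_k\}$, so $|X|\leq m$. A component of $G-N[X]$ is either disjoint from $A$, or contained in $A$ and disjoint from $N[Q]$. In neither case is it heavy. Return $X$ and the trivial decomposition.
\end{proof}

\subsection{Removing few vertices}\label{sec:fewvertices}

The following lemma is needed only for Theorem~\ref{thm:sparse}(ii). Its last step, which combines two decompositions across a separator, comes from~\cite{CR}. The claim inside it plays the role of the bound on highly connected sets used in~\cite{ACDPR}, an approach going back to Wei\ss auer~\cite{Weissauer}.

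\begin{lemma}\label{lem:esd-degenerate}
Let $G$ be an $n$-vertex $d$-degenerate $\claw$-free graph with a mass $\mu$. In time $n^{\Oh(1)}$ we can find a set $Y$ of size $\Oh(t^7d)$ and an extended strip decomposition of $G-Y$ with no heavy particle.
\end{lemma}

\begin{proof}
Let $q=113dt^3$, $r=2m(q+d)+1$, and $p=mr$. For $i=1,\dots,r$, apply Lemma~\ref{lem:esd} to $G-(X_1\cup\dots\cup X_{i-1})$, obtaining a set $X_i$ and a decomposition $(H_i,\eta_i)$. If the vertices run out, return $Y=V(G)$. Let $D=X_1\cup\dots\cup X_r$, so $|D|\leq p$. Define a graph $\Gamma$ on $D$ by joining $x$ and $y$ if they are non-adjacent in $G$ and $G$ has $3p$ internally disjoint $x$--$y$ paths.

\begin{claim}
The graph $\Gamma$ has no subgraph of minimum degree at least $q$.
\end{claim}

\begin{claimproof}
Any $k$ disjoint legs at a vertex span at most $dtk$ edges. By Tur\'an's theorem at least $k/(2dt+1)$ of them are pairwise anticomplete, so $k\leq4dt+2\leq p$.

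For $xy\in E(\Gamma)$, take the $3p$ paths to be induced. At most $p$ of them have $t$ or more internal vertices, and at most $p$ have an internal vertex in $D$. Let $\cP_{xy}$ consist of the interiors of $p$ of the others. We make two observations.
\begin{itemize}
\itemsep0em
\item The set $D\cup\bigcup\cP_{xy}$ spans at most $dpt$ edges. So a uniformly random member of $\cP_{xy}$ has at most $dt$ neighbors in $D$ in expectation.
\item Two such families, possibly equal, together span at most $2dpt$ edges. So independent uniformly random members of them fail to be anticomplete with probability at most $t/p+4dt/p\leq5dt/q$.
\end{itemize}

Suppose that $\Gamma'\subseteq\Gamma$ has minimum degree at least $q$. Choose a random homomorphism $f\colon\claw\to\Gamma'$ as follows. Map a root to a vertex chosen with probability proportional to its degree, and map each other vertex to a uniformly random neighbor of the image of its parent. The probability of $f$ is proportional to $\prod_a\deg_{\Gamma'}(f(a))^{1-\deg(a)}$, so it does not depend on the choice of root. Hence, given the image of one vertex or of one edge, any other vertex has a prescribed image with probability at most $1/q$. Given $f$, choose $P_{ab}\in\cP_{f(a)f(b)}$ uniformly and independently for each edge $ab$ of $\claw$.

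Orient $G$ with out-degrees at most $d$, and consider the following bad events.
\begin{itemize}
\itemsep0em
\item For vertices $a\neq c$, the vertex $f(c)$ equals $f(a)$ or is its out-neighbor. This has probability at most $(d+1)/q\leq dt/q$.
\item For an edge $ab$ and $c\notin\{a,b\}$, the vertex $f(c)$ has a neighbor in $P_{ab}$. This has probability at most $dt/q$.
\item The sets chosen for two distinct edges are not anticomplete. This has probability at most $5dt/q$.
\end{itemize}
There are at most $(3t+1)^2\leq16t^2$ events of each kind, so their total probability is at most $112dt^3/q<1$. When none occurs, we have an induced subdivision of $\claw$ in $G$. It contains an induced $\claw$, a contradiction.
\end{claimproof}

By the claim, fewer than $(q+d)p=\binom r2$ pairs in $D$ are adjacent in $\Gamma$ or in $G$. The sets $X_i$ are disjoint, so for some $i\neq j$ no such pair joins $X_i$ to $X_j$. By Menger's theorem, each $x\in X_i$ is separated from each $y\in X_j$ by fewer than $3p$ other vertices. Let $Y$ be the union of $D$ and all these separators. Then $|Y|\leq p+3pm^2=\Oh(t^7d)$.

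Each component of $G-Y$ avoids $N[X_i]$ or $N[X_j]$. Restrict $(H_i,\eta_i)$ to the components avoiding $N[X_i]$, restrict $(H_j,\eta_j)$ to the others, and take the disjoint union. The construction uses at most $n$ calls to Lemma~\ref{lem:esd} and at most $n^2$ flow computations.
\end{proof}

\section{Cells}\label{sec:cells}

A family of vertex sets is \emph{exhaustive} if every independent set is disjoint from at least one of its members. A \emph{cell family at $x$} is a family $\cC_x$ of sets containing $x$, called \emph{cells}, such that $\{N(C):C\in\cC_x\}$ is exhaustive. Since $C$ is anticomplete to $V(G)\setminus N[C]$, for every $S\subseteq V(G)$ we have
\begin{equation}\label{eq:cell}
\alpha(S)=\max_{C\in\cC_x}\bigl(\alpha(S\cap C)+\alpha(S\setminus N[C])\bigr).
\end{equation}
The set $S\setminus N[C]$ avoids $N[x]$. It will be important that one family $\cC_x$ serves all sets $S$.

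\subsection{A branching lemma}

We use the branching strategy of Gartland and Lokshtanov~\cite{GL}, with the potential of Pilipczuk, Pilipczuk, and Rz\k{a}\.zewski~\cite{PPR}. A \emph{bucket} is a possibly empty family of connected vertex sets, each of size at least two. If $P$ is such a set and no vertex of $Q$ has a neighbor in $P$, then $P$ and $Q$ are anticomplete.

Let $\cB_1,\dots,\cB_p$ be buckets and let $Z\subseteq V(G)$. Write $\cB_i-Z$ for the family of members of $\cB_i$ disjoint from $Z$. The \emph{load} of a vertex $v$ at $Z$ is
\[
\frac1p\sum_{i:\ \cB_i-Z\neq\emptyset}\frac{|\{P\in\cB_i-Z: P\cap N(v)\neq\emptyset\}|}{|\cB_i-Z|}.
\]
We say that $Z$ is \emph{$\varepsilon$-calm} if every vertex outside $Z$ has load less than $\varepsilon$ at $Z$.

\begin{lemma}\label{lem:branch}
Suppose that each bucket has at most $b\geq1$ members, and that at most $M$ vertices have a neighbor in some member of some bucket. For every $\varepsilon>0$ there is an exhaustive family of at most $(M+1)^{(1+\ln b)/\varepsilon}$ sets, all $\varepsilon$-calm. It can be computed in time bounded by this number times a polynomial in the size of the input.
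\end{lemma}

\begin{proof}
Start with $Z=\emptyset$. If some $v\notin Z$ has load at least $\varepsilon$, branch into $Z\cup\{v\}$ and $Z\cup N(v)$. Otherwise output $Z$. An independent set $I$ stays disjoint from $Z$ if we follow the second branch exactly when $v\in I$. So the output is exhaustive. After either branch, $v$ lies in $Z$ or has load zero, so the depth is at most $M$.

Let $\phi(0)=0$ and $\phi(k)=1+\ln k$ for $k\geq1$. The potential $\frac1p\sum_i\phi(|\cB_i-Z|)$ lies in $[0,1+\ln b]$ and never increases. For $k\geq1$ and $0\leq k'\leq k$ we have $\phi(k)-\phi(k')\geq1-k'/k$. Hence a second branch decreases the potential by at least $\varepsilon$. Each leaf is thus determined by the positions of at most $(1+\ln b)/\varepsilon$ second branches among at most $M$ steps.
\end{proof}

\begin{lemma}\label{lem:hit}
Suppose there is only one bucket $\cB$, its members have at most $\ell$ vertices, and no $k$ of them are pairwise anticomplete. Then every $\frac1{k\ell}$-calm set $Z$ meets all members of $\cB$.
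\end{lemma}

\begin{proof}
Suppose that $\cB-Z\neq\emptyset$. Fewer than $k$ members of $\cB-Z$ cover fewer than $k\ell$ vertices, whose loads sum to less than one. So some member of $\cB-Z$ is anticomplete to all of them. Choosing greedily, we get $k$ pairwise anticomplete members, a contradiction.
\end{proof}

\subsection{Two constructions of cells}

\begin{lemma}\label{lem:radius}
Let $x$ be a vertex of an $n$-vertex $\claw$-free graph $G$ of maximum degree at most $\Delta$. For some $K=\min\{n+1,\Delta^t\}^{\Oh(t^2\log\Delta)}$, in time $K\cdot n^{\Oh(1)}$ we can compute a cell family at $x$ with at most $K$ cells, all contained in $N^{t-1}[x]$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:branch} in $G-x$ to the single bucket of all legs at $x$, with $\varepsilon=1/(3t)$, $b=\Delta^t$, and $M=\min\{n,(\Delta+1)^{t+1}\}$. For each resulting set $Z$, take as a cell the component $C$ of $G-Z$ containing $x$. Since $N(C)\subseteq Z$, this is a cell family. By Lemma~\ref{lem:hit}, $C$ contains no leg at $x$. So every shortest path from $x$ in $G[C]$ has length at most $t-1$.
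\end{proof}

If $G$ has small diameter, these cells may contain almost all vertices. The second construction deals with this. It builds a long claw by chaining random short paths, in the spirit of the argument for long holes in~\cite{GLPPR}.

\begin{lemma}\label{lem:half}
Let $G$ be an $\claw$-free graph with $n\geq20$ vertices and maximum degree at most $\Delta$. In time $n^{\Oh(t^4\log\Delta)}$ we can compute an exhaustive family $\cZ$ and, for all $Z\in\cZ$ and $x\notin Z$, a cell family at $x$ in $G-Z$ that consists of $n^{\Oh(t^2\log\Delta)}$ cells, each of size at most $n/2$.
\end{lemma}

\begin{proof}
Let $\varepsilon=1/(4000t^3)$ and $\delta=1/(100t)$. For each ordered pair of distinct vertices $u,v$, let $\cB_{uv}$ be the bucket of induced $u$--$v$ paths with at most $2t$ vertices. It has at most $\Delta^{2t}$ members. Lemma~\ref{lem:branch} gives an exhaustive family $\cZ$ of $n^{\Oh(t^4\log\Delta)}$ sets that are $\varepsilon$-calm for these buckets.

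Fix $Z\in\cZ$, let $G'=G-Z$, and fix a vertex $x$ of $G'$, of degree $k$ in $G'$. For distinct $u,v\in N_{G'}(x)$, the family $\cB_{uv}-Z$ is non-empty and all its members meet $N(x)$. So $k(k-1)<\varepsilon n^2$, which gives
\begin{equation}\label{eq:deg}
|N_{G'}[x]|\leq\sqrt{\varepsilon}\,n+2\leq n/4.
\end{equation}

We now define a second system of $n$ buckets, in the graph $G'-x$. For $v\in V(G')\setminus N[x]$, let $\cB'_v$ consist of the sets $V(P)\setminus\{x\}$, where $P$ is an induced $x$--$v$ path in $G'$ with at most $t$ vertices. For other $v\in V(G)$, let $\cB'_v=\emptyset$. Lemma~\ref{lem:branch} gives an exhaustive family $\cZ'$ of $n^{\Oh(t^2\log\Delta)}$ subsets of $V(G')\setminus\{x\}$ that are $\delta$-calm for these buckets.

\begin{claim}
For every $Z'\in\cZ'$, the set $R=\{v:\cB'_v-Z'\neq\emptyset\}$ has at most $n/4$ vertices.
\end{claim}

\begin{claimproof}
Otherwise $R$ has disjoint subsets $R_0,R_1$ of size at least $n/10$. For $i\in\{1,2,3\}$ and $0\leq j<t$, choose $v_{i,j}\in R_{j\bmod2}$ uniformly and independently. Given these vertices, choose uniformly and independently
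\[
P_{i,0}\in\cB'_{v_{i,0}}-Z',\qquad P_{i,j}\in\cB_{v_{i,j-1}v_{i,j}}-Z\quad(1\leq j<t).
\]
The latter families are non-empty, because $R\subseteq N_{G'}^{t-1}[x]$. The paths $P_{i,j}$ with $j\geq1$ are allowed to meet $Z'$. Call $P_{i,j}$ and $P_{i',j'}$ \emph{distant} if $i\neq i'$ or $|j-j'|\geq2$. Two distant paths are independent random variables.

Since $Z'$ is $\delta$-calm, a fixed vertex of $G'-x-Z'$ has a neighbor in $P_{i,0}$ with probability at most $10\delta$. So $P_{1,0},P_{2,0},P_{3,0}$ fail to be pairwise anticomplete with probability at most $3t\cdot10\delta=0.3$.

Since $Z$ is $\varepsilon$-calm, for $j\geq1$ a fixed vertex of $G'$ has a neighbor in $P_{i,j}$ with probability at most $100\varepsilon$. The vertex $x$ and the paths distant from $P_{i,j}$ have at most $6t^2$ vertices in total. So the probability that some $P_{i,j}$ with $j\geq1$ fails to be anticomplete to $x$ or to a distant path is at most $3t\cdot6t^2\cdot100\varepsilon=0.45$.

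Fix an outcome with neither failure. The sets $U_i=\bigcup_jP_{i,j}$ are pairwise anticomplete, and each $U_i\cup\{x\}$ is connected. Consider a path in $U_i\cup\{x\}$ starting at $x$. Its second vertex lies only in $P_{i,0}$, and each further step increases the index $j$ by at most one. Hence a shortest such path to $P_{i,t-1}$ has length at least $t$, and $U_i$ contains a leg at $x$. This gives three pairwise anticomplete legs, a contradiction.
\end{claimproof}

For each $Z'\in\cZ'$, apply Lemma~\ref{lem:radius} to $x$ in $G'-Z'$, and collect all the resulting cells. Each such cell $C$ satisfies $N_{G'}(C)\subseteq Z'\cup N_{G'-Z'}(C)$, so together they form a cell family at $x$ in $G'$. Moreover, $C\subseteq N^{t-1}_{G'-Z'}[x]\subseteq N_{G'}[x]\cup R$. By~\eqref{eq:deg} and the claim, $|C|\leq n/2$.
\end{proof}

\subsection{From particles to atoms}

Cells let us remove $N[X]$. They also let us replace the particles, which overlap, by the atoms, which do not.

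Let $G$ be an $n$-vertex $\claw$-free graph of maximum degree at most $\Delta$, let $U\subseteq V(G)$, and let $X,(H,\eta)$ be the output of Lemma~\ref{lem:esd} for $G[U]$. A non-empty atom $A$ is contained in particles of at most $\Delta+1$ edges of $H$. Let $M(A)$ consist of $X$ and the guards of the interfaces of these edges. Then $|M(A)|\leq m+2\Delta+2$.

\begin{lemma}\label{lem:step}
In this setting, suppose that we are given a cell family of size at most $K$ at each vertex of $G$. For every $S\subseteq U$ we can compute $\alpha(S)$ in time $K^{m+2}\cdot n^{\Oh(1)}$, using queries for the value of $\alpha$ on sets of two types:
\begin{enumerate}[(a)]
\itemsep0em
\item subsets of cells;
\item sets $(S\cap A)\setminus N[C_1\cup\dots\cup C_j]$, where $A$ is a non-empty atom, $j\leq m+2$, and each $C_i$ is a cell at a vertex of $M(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply~\eqref{eq:cell} at the vertices of $X$ one after another, each time to the last term. This expresses $\alpha(S)$ as a maximum of at most $K^m$ sums. Each sum consists of values of type (a) and one value $\alpha(S')$, where $S'=S\setminus N[C_1\cup\dots\cup C_{|X|}]\subseteq U\setminus N[X]$.

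By Lemma~\ref{lem:matching}, applied to the restriction to $S'$, it suffices to find $\alpha(S'\cap P)$ for each non-empty particle $P$. If $P$ is an atom, this is a query of type (b). Otherwise $P$ is a particle of an edge $e$. Apply~\eqref{eq:cell} to $S'\cap P$ at the two guards of $e$. In each of the at most $K^2$ sums, the last set contains no interface vertex. It is therefore a union of sets of type (b), one for each non-empty atom contained in $P$. These sets are pairwise anticomplete, so their values add up.
\end{proof}

\section{Proofs of main theorems}

\subsection{Quasipolynomial dependence on the degree}\label{sec:degree}

We begin with the algorithm used inside cells.

\begin{lemma}\label{lem:local}
MWIS in $N$-vertex $\claw$-free graphs of maximum degree at most $\Delta$ can be solved in time $2^{\Oh(t^4\log\Delta\log^2N)}$.
\end{lemma}

\begin{proof}
If $N<20$, use brute force. Otherwise apply Lemma~\ref{lem:half}, so that $\alpha(G)=\max_{Z\in\cZ}\alpha(G-Z)$. For each non-empty $G-Z$, apply Lemma~\ref{lem:esd} with unit masses, and then Lemma~\ref{lem:step} in $G-Z$ with $S=U=V(G)\setminus Z$. All cells and all atoms have at most $N/2$ vertices, and we answer the queries recursively. The running time satisfies $T(N)\leq N^{\Oh(t^4\log\Delta)}\cdot T(N/2)$, which gives the bound.
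\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Using Lemma~\ref{lem:radius}, compute once a cell family at every vertex of $G$, of size at most $K=\Delta^{\Oh(t^3\log\Delta)}$. Let
\[ w=(m+2\Delta+2)(\Delta+1)^t=\Delta^{\Oh(t)}. \]

We build a rooted tree whose nodes are vertex sets $U$, called \emph{regions}, each with a mass $\mu_U$ on $U$. The root is $V(G)$, with mass zero. To process a region $U$, apply Lemma~\ref{lem:esd} to $G[U]$ and $\mu_U$. The children of $U$ are the non-empty atoms. For a child $A$, let $W(A)=N_G^t[M(A)]$, so $|W(A)|\leq w$, and for $v\in A$ set
\[
\mu_A(v)=\tfrac32\,\mu_U(v)+\begin{cases}1&\text{if }v\in W(A),\\0&\text{otherwise.}\end{cases}
\]
The children of a region are disjoint and avoid the non-empty set $X$ chosen for it. So there are at most $n$ regions, and the tree is built in time $n^{\Oh(1)}$.

Let $a_0=\lfloor\log_{3/2}(4w)\rfloor+1=\Oh(t\log\Delta)$.

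\begin{claim}\label{clm:forget}
Let $U=U_0\subset U_1\subset\dots\subset U_h=V(G)$ be the path from a region $U$ to the root. If $a_0\leq a<h$, then $W(U_a)\cap U=\emptyset$.
\end{claim}

\begin{claimproof}
No atom is heavy, so a child $A$ of a region $U'$ satisfies $\mu_A(A)\leq\frac34\mu_{U'}(U')+w$. By induction, every region has total mass at most $4w$. A vertex $v\in W(U_a)\cap U$ would have $\mu_U(v)\geq(3/2)^a>4w$.
\end{claimproof}

A \emph{subproblem} is a pair $(U,S)$, where $U$ is a region and $S\subseteq U$; it asks for $\alpha(S)$. We start from $(V(G),V(G))$ and solve each subproblem by Lemma~\ref{lem:step}. A query of type (a) concerns at most $(\Delta+1)^{t-1}$ vertices, so Lemma~\ref{lem:local} answers it in time $2^{\Oh(t^6\log^3\Delta)}$. A query of type (b) is a subproblem at the child $A$. We store all answers, so no subproblem is solved twice.

\begin{claim}
At most $\Delta^{\Oh(t^5\log^2\Delta)}$ distinct subproblems arise at each region $U$.
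\end{claim}

\begin{claimproof}
Use the notation of Claim~\ref{clm:forget}. By induction from the root, every set arising at $U$ has the form $U\setminus(D_0\cup\dots\cup D_{h-1})$, where $D_a$ is the closed neighborhood of a union of at most $m+2$ cells at vertices of $M(U_a)$. There are at most $(wK+1)^{m+2}$ possibilities for each $D_a$. A cell at $v$ lies in $N^{t-1}[v]$, so $D_a\subseteq W(U_a)$. By Claim~\ref{clm:forget}, only the sets $D_a$ with $a<a_0$ can meet $U$. So the number of subproblems is at most $(wK+1)^{(m+2)a_0}=\Delta^{\Oh(t^5\log^2\Delta)}$.
\end{claimproof}

Apart from its queries of type (b), each subproblem takes time $K^{m+2}\cdot2^{\Oh(t^6\log^3\Delta)}\cdot n^{\Oh(1)}$. Summing over all regions and their subproblems gives $\Delta^{\Oh(t^6\log^2\Delta)}\cdot n^{\Oh(1)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:forest}]
Let $\cB$ be the family of induced copies of $\claw$ in $G$. Each vertex is the center of at most $\Delta^{3t}$ of them, so $\cB$ can be listed in time $\Delta^{\Oh(t)}\cdot n^{\Oh(1)}$. Since $G$ is $F$-free, no $t$ members of $\cB$ are pairwise anticomplete. Every member has its center within distance $t+1$ of a fixed maximal pairwise anticomplete subfamily, so $|\cB|\leq\Delta^{\Oh(t)}$.

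Lemmas~\ref{lem:branch} and~\ref{lem:hit}, with $k=t$ and $\ell=3t+1$, give an exhaustive family of $\Delta^{\Oh(t^4\log\Delta)}$ sets $Z$ for which $G-Z$ is $\claw$-free. Apply Theorem~\ref{thm:main} to each $G-Z$ and return the best solution.
\end{proof}

\subsection{Single-exponential algorithms}\label{sec:degenerate}

Here we recurse with terminals, following~\cite{ACDPR}, and remove all but one interface at each vertex of $H$, as in~\cite{CR}. The exponent of $n$ is absolute because the overlap between subproblems is bounded by an absolute constant.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
In case (i) put $d=\Delta$, so that $G$ is $d$-degenerate in both cases. For each non-empty induced subgraph $G_0$ and each mass on it, in time $n^{\Oh(1)}$ we can find a set $Y$ with $|Y|\leq z$ and an extended strip decomposition of $G_0-Y$ with no heavy particle. In case (i), Lemma~\ref{lem:esd} gives this with $z=m(\Delta+1)$. In case (ii), Lemma~\ref{lem:esd-degenerate} gives it with $z=\Oh(t^7d)$. We solve MWIS in time $2^{\Oh(z+d)}\cdot n^{\Oh(1)}$.

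An \emph{instance} is a pair $(U,T)$ of disjoint vertex sets with $U\neq\emptyset$. It asks for $\alpha(U\setminus N(I))$ for all $I\subseteq T$. We start from $(V(G),\emptyset)$ at depth zero. Given an instance, let $G_0=G[U\cup T]$. Compute $Y$ and $(H,\eta)$, where the mass is the indicator of $T$ at even depths and the indicator of $U$ at odd depths.

At each non-isolated $x\in V(H)$, choose a largest interface and call it \emph{principal}. Let $B_x$ be the union of the other interfaces at $x$. Every vertex in an interface at $x$ has at least $|B_x|$ neighbors in the interfaces at $x$, so $|B_x|\leq d$. Let $B=\bigcup_xB_x$. Each particle contains at most $2d$ vertices of $B$.

\begin{claim}\label{clm:components}
Every component $K$ of $G_0-(Y\cup B)$ lies in a particle and has at most $3d$ neighbors in $B$.
\end{claim}

\begin{claimproof}
For each edge $xy$ of $H$ form a group as follows. Start with $\eta(xy)\setminus B$. Add $\eta(x)$ if $\eta(xy,x)$ is principal, and add $\eta(y)$ if $\eta(xy,y)$ is principal. If both are principal, also add the atoms of all triangles containing $xy$. Each remaining vertex atom or triangle atom forms its own group.

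Two edges of a triangle share a vertex, so at most one of them has two principal interfaces. Hence the groups partition $V(G_0)\setminus(Y\cup B)$, and each lies in a particle. By the definition of a decomposition, the group of $xy$ has all its neighbors in $Y\cup B_x\cup B_y$. A remaining vertex atom belongs to an isolated vertex of $H$, so all its neighbors are in $Y$. For a remaining triangle atom, each edge of the triangle has a non-principal interface, so its neighbors lie in $Y$ and the three sets $B_x$ at its corners. Thus $K$ lies in one group, and the claim follows.
\end{claimproof}

A \emph{piece} is a component $U'$ of $(U\cap P)\setminus B$ for some particle $P$. It lies in one component $K$ of $G_0-(Y\cup B)$. We recurse once for each distinct piece, on the instance $(U',T')$ with
\[ T'=(T\cap K)\cup Y\cup(N(K)\cap B). \]
The set $T'$ contains every vertex of $T\cup Y\cup B$ that has a neighbor in $U'$.

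To solve $(U,T)$, fix $I\subseteq T$. Then $\alpha(U\setminus N(I))$ is the maximum of $\wei(J)+\alpha(S)$ over independent sets $J\subseteq(U\cap Y)\setminus N(I)$, where $S=U\setminus(Y\cup N(I\cup J))$. For each particle $P$ we have
\[
\alpha(S\cap P)=\max_{J'}\Bigl(\wei(J')+\sum_{U'}\alpha\bigl(U'\setminus N(I\cup J\cup J')\bigr)\Bigr),
\]
where $J'$ ranges over independent subsets of $S\cap P\cap B$, and $U'$ over components of $(U\cap P)\setminus B$. Each term of the sum is the value computed at $(U',T')$ for the set $(I\cup J\cup J')\cap T'$. Lemma~\ref{lem:matching} now gives $\alpha(S)$. So an instance takes time $2^{|T|+z+2d}\cdot n^{\Oh(1)}$, not counting recursive calls.

\begin{claim}\label{clm:four}
Every vertex lies in at most four pieces.
\end{claim}

\begin{claimproof}
A vertex outside the vertex atoms lies in at most four particles. So let $v\in\eta(x)\cap U$. At most two particles containing $v$ belong to the edge whose interface at $x$ is principal. For any other particle $P$ containing $v$, the set $P\setminus B$ contains no vertex of $N(\eta(x))$. The piece containing $v$ is then its component in $U\cap\eta(x)$, which does not depend on $P$.
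\end{claimproof}

Let $c=z+3d$. By Claim~\ref{clm:components}, at even depths $|T'|\leq|T|/2+c$, and at odd depths $|T'|\leq|T|+c$ and $|U'|\leq|U|/2$. So every instance has $|T|\leq4c$, and the depth is at most $2\log_2n+2$. By Claim~\ref{clm:four}, the sets $U$ at depth $i$ have total size at most $4^in$. Hence there are $\Oh(n^5)$ instances, and the theorem follows.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
(a) Suppose there is an algorithm with running time $\Oh(n^c)$, and fix $\varepsilon>0$. Given a subcubic graph on $N$ vertices, add isolated vertices until there are $n=\lceil2^{\varepsilon N}\rceil$ vertices. For large $N$ we have $n\geq N$ and $t(n)\geq N$, so the new graph is $\claw$-free. Thus MIS in subcubic graphs is solvable in time $\Oh(2^{c\varepsilon N})$ for every $\varepsilon>0$. This contradicts the ETH~\cite{IPZ,JS}.

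(b) Under the ETH, one cannot decide in time $f(k)\cdot n^{o(k)}$ whether a graph partitioned into $k$ cliques has an independent set of size $k$; see~\cite[Chapter~14]{Cygan}. Such a graph is $S_{k,k,k}$-free, since $S_{k,k,k}$ has an independent set of size greater than $k$. Its maximum degree is less than $n$.

(c) Deciding whether a graph with no induced $K_{2,2}$ has an independent set of size $k$ is \textsf{W}[1]-hard~\cite{BBCTW}. Add the vertices of such a graph one by one, run the assumed algorithm with $t=k$ after each addition, and stop when it finds $k$ independent vertices. Every graph examined has independence number at most $k$, so it is $S_{k,k,k}$-free. This gives $\mathsf{FPT}=\mathsf{W}[1]$, which contradicts the ETH.
\end{proof}

\section{Conclusion and open problems}

In sparse graphs with no long induced claw, neither the length of the claw nor the sparsity parameter has to appear in the exponent of $n$. The main remaining question is the best factor in front of $n^{\Oh(1)}$. We have proved $\min\{2^{\Oh(t\Delta)},\Delta^{\Oh(t^6\log^2\Delta)}\}$, while the ETH excludes $\Delta^{o(t)}$. Is $\Delta^{\Oh(t)}$ possible? Taking $\Delta=n$, this would give an $n^{\Oh(t)}$-time algorithm for all $\claw$-free graphs, which would be optimal under the ETH.

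One can also ask for a common generalization of our two theorems, with a dependence on the degeneracy that is quasipolynomial. Our proof of Theorem~\ref{thm:main} does not give this, because it needs balls of radius $t$ to be small.

Finally, we have not optimized the exponent of $n$. Line graphs are $\claw$-free, so the problem includes maximum-weight matching in bounded-degree graphs. For fixed $t$ and $\Delta$, can it be solved as fast as matching?

\begin{thebibliography}{99}
\small
\itemsep0em

\bibitem{ACDPR} T.~Abrishami, M.~Chudnovsky, C.~Dibek, Ma.~Pilipczuk, and P.~Rz\k{a}\.zewski. Max Weight Independent Set in sparse graphs with no long claws. \emph{ACM Trans. Algorithms}, 2026. arXiv:2309.16995.

\bibitem{ACDR} T.~Abrishami, M.~Chudnovsky, C.~Dibek, and P.~Rz\k{a}\.zewski. Polynomial-time algorithm for Maximum Independent Set in bounded-degree graphs with no long induced claws. In \emph{SODA 2022}. arXiv:2107.05434.

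\bibitem{Alekseev} V.~E. Alekseev. The effect of local constraints on the complexity of determination of the graph independence number. \emph{Combinatorial-Algebraic Methods in Applied Mathematics}, 3--13, 1982.

\bibitem{BBCTW} \'E.~Bonnet, N.~Bousquet, P.~Charbit, S.~Thomass\'e, and R.~Watrigant. Parameterized complexity of independent set in $H$-free graphs. In \emph{IPEC 2018}. arXiv:1810.04620.

\bibitem{BMNP} R.~Bourneuf, J.~Masa\v{r}\'ikov\'a, W.~Nadara, and Ma.~Pilipczuk. Graphs with no long claws: An improved bound for the analog of the Gy\'arf\'as' path argument. In \emph{MFCS 2025}. arXiv:2501.13907.

\bibitem{CPPT} M.~Chudnovsky, Ma.~Pilipczuk, Mi.~Pilipczuk, and S.~Thomass\'e. Quasi-polynomial time approximation schemes for the Maximum Weight Independent Set Problem in $H$-free graphs. \emph{SIAM J. Comput.}, 2024. arXiv:1907.04585.

\bibitem{CR} M.~Chudnovsky and P.~Rz\k{a}\.zewski. Max Weight Independent Set in graphs with no long claws nor large induced bicliques. arXiv:2611.00411, 2026.

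\bibitem{CS} M.~Chudnovsky and P.~Seymour. The three-in-a-tree problem. \emph{Combinatorica}, 30:387--417, 2010.

\bibitem{Cygan} M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, Ma.~Pilipczuk, Mi.~Pilipczuk, and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{GL} P.~Gartland and D.~Lokshtanov. Independent set on $P_k$-free graphs in quasi-polynomial time. In \emph{FOCS 2020}.

\bibitem{GLMPPR} P.~Gartland, D.~Lokshtanov, T.~Masa\v{r}\'ik, Ma.~Pilipczuk, Mi.~Pilipczuk, and P.~Rz\k{a}\.zewski. Maximum Weight Independent Set in graphs with no long claws in quasi-polynomial time. In \emph{STOC 2024}. arXiv:2305.15738.

\bibitem{GLPPR} P.~Gartland, D.~Lokshtanov, Ma.~Pilipczuk, Mi.~Pilipczuk, and P.~Rz\k{a}\.zewski. Finding large induced sparse subgraphs in $C_{>t}$-free graphs in quasipolynomial time. In \emph{STOC 2021}.

\bibitem{GKPP} A.~Grzesik, T.~Klimo\v{s}ov\'a, Ma.~Pilipczuk, and Mi.~Pilipczuk. Polynomial-time algorithm for maximum weight independent set on $P_6$-free graphs. In \emph{SODA 2019}.

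\bibitem{Gyarfas} A.~Gy\'arf\'as. Problems from the world surrounding perfect graphs. \emph{Zastos. Mat.}, 19:413--441, 1987.

\bibitem{IPZ} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.}, 63:512--530, 2001.

\bibitem{JS} D.~S. Johnson and M.~Szegedy. What are the least tractable instances of Max Independent Set? In \emph{SODA 1999}.

\bibitem{KO} D.~K\"uhn and D.~Osthus. Induced subdivisions in $K_{s,s}$-free graphs of large average degree. \emph{Combinatorica}, 24:287--304, 2004.

\bibitem{LVV} D.~Lokshtanov, M.~Vatshelle, and Y.~Villanger. Independent set in $P_5$-free graphs in polynomial time. In \emph{SODA 2014}.

\bibitem{LM} V.~V. Lozin and M.~Milani\v{c}. A polynomial algorithm to find an independent set of maximum weight in a fork-free graph. \emph{J. Discrete Algorithms}, 6:595--604, 2008.

\bibitem{MMNOPRS} K.~Majewski, T.~Masa\v{r}\'ik, J.~Novotn\'a, K.~Okrasa, Ma.~Pilipczuk, P.~Rz\k{a}\.zewski, and M.~Soko\l owski. Max Weight Independent Set in graphs with no long claws: An analog of the Gy\'arf\'as' path argument. In \emph{ICALP 2022}. arXiv:2203.04836.

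\bibitem{Minty} G.~J. Minty. On maximal independent sets of vertices in claw-free graphs. \emph{J. Combin. Theory Ser. B}, 28:284--304, 1980.

\bibitem{PPR} Ma.~Pilipczuk, Mi.~Pilipczuk, and P.~Rz\k{a}\.zewski. Quasi-polynomial-time algorithm for Independent Set in $P_t$-free graphs via shrinking the space of induced paths. In \emph{SOSA 2021}.

\bibitem{Sbihi} N.~Sbihi. Algorithme de recherche d'un stable de cardinalit\'e maximum dans un graphe sans \'etoile. \emph{Discrete Math.}, 29:53--76, 1980.

\bibitem{Weissauer} D.~Wei\ss auer. In absence of long chordless cycles, large tree-width becomes a local phenomenon. \emph{J. Combin. Theory Ser. B}, 139:342--352, 2019.

\end{thebibliography}
\end{document}
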